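# Electric-Magnetic Duality for the Two Adjoint Theory of $k$ NS and $k'$ NS′ Fivebranes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fourbranes stretched between $k$ NS and $k'$ NS′ fivebranes carry an $N=1$ gauge theory with two adjoint fields. For $k,k'>1$ a duality of this theory was predicted from branes, with infinite couplings and an unexplained commutator constraint. We complete the model by the term ${\rm Tr}\,XX'$, which implies the constraint. At finite couplings we find two magnetic duals, with gauge groups $U(kk'N_f-N_c)$ and $U(N_f-N_c)$. For each we prove an isomorphism of Higgs branches and give an explicit one to one map of the quantum vacua, as determined by the Dijkgraaf–Vafa prescription.

## 1. Introduction

Brane configurations give a geometric account of many dualities of $N=1$ gauge theories. Elitzur, Giveon, Kutasov, Rabinovici and Schwimmer [1] recovered in this way the weak form of Seiberg duality [2] and of its extensions to one tensor field [3]. The weak form is the equality of the electric and magnetic spaces of vacua as functions of the couplings.

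One configuration in [1] had no counterpart in field theory. It contains $k$ NS and $k'$ NS′ fivebranes, and describes a $U(N_c)$ theory with two adjoints $X,X'$ and $N_f$ flavors. For $k,k'>1$ the branes suggested a dual with $kN_f-N_c$ colors. However, the adjoint couplings were infinite, the condition $[X,X']=0$ was imposed by hand, and the fivebrane bending disagreed with the $R$ symmetry of the gauge theory. The review [4] records this duality as a prediction, and we know of no later gauge theory treatment.

Related problems have been studied since. The two adjoint dualities of [5] involve different, ADE type, superpotentials. Their generalizations [6] are based on the superconformal index and need a continuous $R$ symmetry, which our model lacks. Fivebranes separated in $x^6$ give linear quivers, with dualities that follow from Seiberg's [7]. The work closest to ours is by Mazzucato, who compared electric and magnetic quantum vacua with matrix model methods, for one adjoint [8] and in a simple case of the $D$ type theory [9].

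In this paper we give the $(k,k')$ model a superpotential with finite couplings and establish the weak form of duality for it. This is done for all $k,k'\ge2$, arbitrary adjoint polynomials, and arbitrary quark mass and Yukawa matrices. The adjoint superpotential is that of the two-matrix model. Ferrari [10] studied it as a gauge theory without quarks, and observed that it makes the matrices commute. Its mixed term is the analog of the coupling between moment maps in [7]. The dualities and the maps of vacua are new, to our knowledge. The proofs borrow polynomial matrix fractions and matrix factorizations from algebra [11].

The classical results use only the F and D term equations. The quantum results assume the Dijkgraaf–Vafa prescription [12,13], continued holomorphically to degenerate quark couplings. The rank $kN_f-N_c$ appears through a Higgs mechanism, which we analyze only semiclassically.

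The paper is arranged as follows. Section 2 defines the theories and section 3 proves classical duality. Section 4 states the quantum vacuum equations, and section 5 proves that duality preserves them. Section 6 describes the second dual. In section 7 we compare with the brane picture, and section 8 contains comments. An appendix derives the vacuum equations.

## 2. The theories

We write $N=N_c$, $F=N_f$ and $n=kk'$. Color and flavor traces are ${\rm Tr}$ and ${\rm tr}$. For a Laurent series in $1/v$, ${\rm Res}$ is the coefficient of $v^{-1}$, and $[\ ]_+$, $[\ ]_-$ are the polynomial part and the remainder.

### 2.1. The electric theory

Let $V$ and $U$ be polynomials with derivatives
$$p(w)=s_0w^k+\cdots,\qquad r(v)=s_0'v^{k'}+\cdots,\qquad s_0s_0'\ne0 .$$
The quarks $Q$ and $\tilde Q$ are $N\times F$ and $F\times N$ matrices. For a sign $\epsilon$ and an $F\times F$ matrix polynomial $m(v)=\sum m_jv^j$, define
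$$W_\epsilon[m]=\epsilon\,{\rm Tr}\big[V(X)+U(X')-XX'\big]+{\rm Res}\,{\rm tr}\,(mM),\qquad M(v)=\tilde Q\frac1{v-X'}Q=\sum_{j\ge0}\frac{M_j}{v^{j+1}} .\tag{2.1}$$
The electric theory has gauge group $U(N)$ and superpotential
$$W_e=W_+[m],\qquad m(v)=m_0+\lambda v ,\tag{2.2}$$
with arbitrary matrices $m_0$ and $\lambda$.

For $\lambda=1$ this is the superpotential of section 7 of [1], plus the term $-{\rm Tr}\,XX'$. Under the rotations $U(1)_{45}\times U(1)_{89}$ the fields $X$ and $X'$ have charges $(0,2)$ and $(2,0)$, and the superpotential has charges $(2,2)$. The new term therefore respects both symmetries.

The F-term of $X$ is now $X'=p(X)$, so $[X,X']=0$ holds in every classical vacuum. Without quark expectation values the eigenvalues $(v,w)$ of $(X',X)$ lie on both curves $v=p(w)$ and $w=r(v)$. Hence $v$ is a root of
$$\rho(v)=p(r(v))-v=\sigma v^n+\cdots,\qquad\sigma=s_0s_0'^{\,k}.\tag{2.3}$$
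When $p$ and $r$ are scaled to infinity, the two curves become the $k$ and $k'$ flat fivebranes of [1].

### 2.2. The magnetic theory

Take $0<N<nF$. The magnetic theory has gauge group $U(\bar N)$ with
$$\bar N=nF-N .$$
It contains adjoints $Y,Y'$, quarks $q,\tilde q$, and $n$ singlet matrices, which we collect in $\bar m(v)=\sum_{j<n}\bar m_jv^j$. Its superpotential is
$$W_m=W_-[\bar m]+{\rm Res}\,{\rm tr}\,\frac{m\,\bar m}{\rho},\tag{2.4}$$
where $W_-$ is built from the magnetic fields. With $\bar M=\tilde q\,(v-Y')^{-1}q$, the singlet equations are
$$\bar M+\frac m\rho=O(v^{-n-1}).\tag{2.5}$$
The singlets have no Konishi anomaly, and (2.5) is also their equation in the quantum theory.

## 3. Classical duality

As in [1], we first turn on a Fayet–Iliopoulos term $\zeta$, which breaks the gauge group completely.

### 3.1. The Higgs branch

For $\zeta>0$ the vacua are the solutions of the F-terms in which the columns of $Q$ generate the color space under the adjoints, modulo $GL(N)$ [14]. They have the following description.

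> *For $\zeta>0$ the vacua of $W_\epsilon[m]$ are the pairs $(D,M)$, with $M=O(1/v)$ and $D(v)$ an $F\times F$ polynomial matrix with $\deg\det D=N$, such that*
> $$mM,\quad D^{-1}m,\quad MD,\quad D^{-1}\tilde K\quad\text{are polynomial},\qquad\tilde K=p(r+\epsilon\,mM)-v .\tag{3.1}$$
> *Here $D\sim Dg$ for $g\in GL_F(\mathbb C[v])$.*

To prove this, write the F-terms:
$$\sum_jX'^jQm_j=0,\qquad\sum_jm_j\tilde QX'^j=0,\qquad X=r(X')+\epsilon J,\qquad X'=p(X),\tag{3.2}$$
where $J=\sum_{a,b\ge0}X'^aQ\,m_{a+b+1}\tilde QX'^b$. Define a map from $\mathbb C[v]^F$ to the color space by $\pi(\sum v^j\xi_j)=\sum X'^jQ\xi_j$. By the third equation its image is invariant under $X$ as well as $X'$. The D-term condition therefore says that $\pi$ is onto.

The kernel of $\pi$ is a submodule of codimension $N$, so it equals $D\,\mathbb C[v]^F$ with $\deg\det D=N$. It determines $(X',Q)$ up to $GL(N)$. Next,
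$$\tilde Q\,(v-X')^{-1}\pi(\xi)=[M\xi]_- .$$
Thus $M$ determines $\tilde Q$, and a given $M$ comes from some $\tilde Q$ exactly when $MD$ is polynomial.

The first equation in (3.2) says that $D^{-1}m$ is polynomial. The second says that ${\rm Res}\,(mM\xi)=0$ for all $\xi$, that is, $mM$ is polynomial. Given these two,
$$J\pi(\xi)=\pi\big([\,m[M\xi]_-]_+\big)=\pi\big(mM\xi-m[M\xi]_+\big)=\pi(mM\xi).$$
So the third equation defines $X$ as multiplication by $r+\epsilon\,mM$. The fourth becomes $\pi(\tilde K\xi)=0$ for all $\xi$, which is the last condition in (3.1).

Transposing all matrices reverses the sign of $\zeta$. For $\zeta<0$ the conditions are therefore
$$Mm,\quad mD^{-1},\quad DM,\quad KD^{-1}\quad\text{are polynomial},\qquad K=p(r+\epsilon\,Mm)-v,\tag{3.3}$$
with $D\sim gD$.

### 3.2. The duality map

> *The electric Higgs branch with $\zeta>0$ is isomorphic to the magnetic Higgs branch with $\zeta<0$. The map is*
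> $$\bar m=M\tilde K,\qquad\bar M=-\tilde K^{-1}m,\qquad\bar D=D^{-1}\tilde K .\tag{3.4}$$

In an electric vacuum $mM$ is the constant $\lambda M_0$, so
$$\tilde K=\rho\,\big(1+O(v^{-k'})\big).\tag{3.5}$$
It follows that $\bar D$ is a polynomial with $\deg\det\bar D=nF-N$, and that $\bar m=(MD)\bar D$ is a polynomial of degree less than $n$. Since $\deg m\le1$ and $k'\ge2$, (3.5) also gives the singlet equations (2.5).

Because $\tilde K$ commutes with $mM$, we have $\bar M\bar m=-mM$. The magnetic matrix $\bar K=p(r-\bar M\bar m)-v$ therefore equals $\tilde K$. The remaining conditions in (3.3) hold because
$$\bar m\bar D^{-1}=MD,\qquad\bar D\bar M=-D^{-1}m,\qquad\bar K\bar D^{-1}=D .$$

Conversely, take a magnetic vacuum. By (2.5), $\bar M=O(v^{1-n})$, so the polynomial $\bar M\bar m$ is constant and $\bar K$ obeys (3.5). The product $\bar K\bar M=(\bar K\bar D^{-1})(\bar D\bar M)$ is polynomial. By (2.5) and (3.5) it equals $-m+O(1/v)$, so $\bar K\bar M=-m$. Put $M=\bar m\bar K^{-1}$ and $D=\bar K\bar D^{-1}$. Then $mM=-\bar M\bar m$ and $\tilde K=\bar K$. The three identities above now give (3.1), and the two constructions are inverse to each other.

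The two color spaces fit into an exact sequence
$$0\to\mathbb C^{\bar N}\to\mathbb C[v]^F/\tilde K\,\mathbb C[v]^F\to\mathbb C^N\to0 ,$$
whose middle term has constant dimension $nF$. Each is thus the kernel or cokernel of a map of constant rank, and the bijection is an isomorphism of varieties.

## 4. Quantum vacua

We now set $\zeta=0$ and consider $W_\epsilon[m]$ for a general matrix polynomial $m$.

### 4.1. The curve

The gaugino condensates are generated by
$$R(v)=-\frac1{32\pi^2}\Big\langle{\rm Tr}\,\frac{W_\alpha W^\alpha}{v-X'}\Big\rangle=\frac Sv+\cdots .$$
The anomaly equations for $R$ do not involve the quarks [12]. They are the planar loop equations of the two-matrix model [10,15], and state that $w=r(v)-\epsilon R(v)$ lies on the curve
$$\Sigma:\qquad E(v,w)=\big(r(v)-w\big)\big(p(w)-v\big)-f(v,w)=0 .\tag{4.1}$$
Here $f$ has degree less than $k'$ in $v$ and less than $k$ in $w$. The monomials $v^ar(v)^b$ occurring in $f(v,r(v))$ have distinct degrees, so $R=0$ if and only if $f=0$.

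The curve has two points at infinity. Near $\infty_v$ it has one sheet over the $v$ plane, with $w\simeq r(v)$. Near $\infty_w$ it has $k$ cyclically permuted sheets, with $v\simeq p(w)$. A factorization of $E$ would split off the first sheet, making $w$ a polynomial in $v$ and $R=0$. Hence $\Sigma$ is irreducible for $f\ne0$. We assume $f\neq0$ until section 5.3.

A function on $\Sigma$ will be called *regular* if it has no poles at finite $v$ on the normalization. We write $E_v,E_w$ for the partial derivatives of $E$.

### 4.2. The vacuum equations

The quark anomaly equations are $[Mm]_-=[mM]_-=R\cdot1$ [12]. Equivalently, there are polynomial matrices $B(v)$ and $\tilde B(v)$ with
$$\epsilon\,Mm=B-w,\qquad\epsilon\,mM=\tilde B-w .\tag{4.2}$$
Define the divided differences
$$K=\frac{E(v,w)-E(v,B)}{B-w},\qquad\tilde K=\frac{E(v,w)-E(v,\tilde B)}{\tilde B-w}.\tag{4.3}$$
They are polynomials in $v$ and $w$. For $f=0$ and $w=r$ they reduce to the matrices of section 3. From (4.2),
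$$mK=\tilde Km,\qquad KM=M\tilde K,\qquad\det K=\det\tilde K .\tag{4.4}$$

Let $t(v)$ and $u(w)$ be the quantum versions of $\det(v-X')$ and $\det(w-X)$, defined by $\partial_v\log t=\langle{\rm Tr}\,(v-X')^{-1}\rangle$ and $t\simeq v^N$, and likewise for $u$. Let $\eta=\Lambda^{N-F}$ be the instanton factor, into which we absorb a sign. For a $2F\times F$ matrix with blocks $A_1,A_2$, let $\wedge(A_1;A_2)$ be the vector of its maximal minors.

A vacuum is a set $(f,M,t,u)$, with $M=O(1/v)$ at $\infty_v$ and $t,u$ meromorphic on $\Sigma$, obeying four conditions.

**I.** Equation (4.2) holds, and $KM$ is a polynomial in $v$.

**II.** The vectors $t\,\wedge(1;M)$ and $t^{-1}\wedge(m;K)$ are regular.

**III.** $t\,u=\eta\det m$, with $t\simeq v^N$ at $\infty_v$ and $u\simeq w^N$ at $\infty_w$.

**IV.** $E_w\,\dfrac{d\log u}{dv}+{\rm tr}\,\big(m^{-1}\partial_vm\;K\big)$ is a polynomial in $v$ and $w$ on $\Sigma$.

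The appendix derives I–IV from the Dijkgraaf–Vafa prescription when the roots of $\det m$ are simple and $\Sigma$ is unramified above them. The conditions make sense without these restrictions, and we adopt them for all $m$. This is the holomorphic continuation assumed in the introduction. It is needed because $\bar m$ is dynamical, and $\det\bar m$ can have multiple roots.

## 5. Quantum duality

### 5.1. Matching of the vacua

> *Suppose the scales are related by*
> $$\eta\,\bar\eta=\big(s_0^{\,k'+1}s_0'^{\,k+1}\big)^{-F}.\tag{5.1}$$
> *Then the electric solutions of I–IV are in one to one correspondence with the magnetic solutions of I–IV and (2.5). The curve is the same, and*
> $$\bar R=-R,\qquad\bar m=M\tilde K,\qquad\bar M=-\tilde K^{-1}m,\qquad\bar t=\frac{\det K}{\sigma^F\,t}.\tag{5.2}$$

We treat the four conditions in turn.

*1) Condition I and the singlet equations.* In the electric theory $\tilde B-r=\lambda M_0$ is constant. In terms of divided differences in the second variable,
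$$\tilde K=p(\tilde B)-v-(r-w)\,p[\tilde B,w]+f[\tilde B,w].$$
At $\infty_v$ the last two terms are $O(v^{n-k'-1})$, so (3.5) still holds. By I and (4.4), $\bar m=KM$ is a polynomial. Its degree is less than $n$, and (2.5) follows as in section 3.2. Moreover
$$-\bar M\bar m=mM=\tilde B-w,\qquad-\bar m\bar M=Mm=B-w .\tag{5.3}$$
These are the equations (4.2) with $\epsilon=-1$ and with $B,\tilde B$ exchanged. Hence $\bar K=\tilde K$, and $\bar K\bar M=-m$ is polynomial.

Conversely, let a magnetic solution be given. By (2.5) the polynomial part of $\bar M\bar m$ is constant, so $\bar K$ obeys (3.5). The polynomial $\bar K\bar M$ equals $-m+O(1/v)$, hence $-m$. Then $M=\bar m\bar K^{-1}$ satisfies (5.3). This gives the electric equations (4.2) and $\tilde K=\bar K$, and $KM=\bar m$ is polynomial.

The map is thus a bijection on solutions of I, and it remains to show that II–IV are equivalent on the two sides. Note that $mM$ is a constant matrix plus the nonconstant function $R$. It is therefore invertible, and so are $m$ and $\bar m$ as matrices of functions.

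*2) Condition II.* By (4.4), $\bar M=-mK^{-1}$. Therefore
$$\bar t\,\wedge(1;\bar M)=\sigma^{-F}\,t^{-1}\wedge(K;-m),\qquad\bar t^{\,-1}\wedge(\bar m;\bar K)=\sigma^F\,t\,\wedge(M;1).$$
Up to constants and reordering, duality exchanges the two vectors in II.

*3) Condition III.* By (3.5), $t\simeq v^N$ at $\infty_v$ if and only if $\bar t\simeq v^{nF-N}$. Since $\det\bar m=\det K\det M$,
$$\bar u=\frac{\bar\eta\det\bar m}{\bar t}=\bar\eta\,\sigma^F\,t\det M=\eta\bar\eta\,\sigma^F\,\frac{\det(B-w)}u .\tag{5.4}$$
At $\infty_w$ we have $v\simeq s_0w^k$, and so $B\simeq s_0's_0^{k'}w^n$. With (5.1), $u\simeq w^N$ if and only if $\bar u\simeq w^{nF-N}$.

*4) Condition IV.* We show that the electric and magnetic expressions in IV add up to a polynomial. On $\Sigma$,
$$\bar m\,m=K(B-w)=-E(v,B).$$
Using $(B-w)^{-1}=Km^{-1}\bar m^{-1}$ and $mKm^{-1}=\bar K$, we find
$${\rm tr}\,(m^{-1}\partial_vm\,K)+{\rm tr}\,(\bar m^{-1}\partial_v\bar m\,\bar K)={\rm tr}\,\frac{\partial_v(\bar mm)}{B-w}=-{\rm tr}\,\frac{E_v(v,B)+E_w(v,B)\,\partial_vB}{B-w}.$$
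Replacing $B$ by $w$ inside $E_v$ and $E_w$ changes the right side by a polynomial. Since $E_v=-E_w\,dw/dv$ on $\Sigma$, the result is
$$-E_w\,\frac d{dv}\log\det(B-w).$$
By (5.4) this cancels $E_w\,d\log(u\bar u)/dv$. The proof is complete.

### 5.2. The map of operators

Expanding (5.2) at $\infty_v$ and (5.4) at $\infty_w$ expresses ${\rm Tr}\,X'^j$ and ${\rm Tr}\,X^j$ in magnetic variables, with all quantum corrections included. For the mesons, (3.5) gives
$$\tilde QX'^jQ={\rm Res}\,\frac{v^j\,\bar m}\rho,\qquad0\le j<k' .$$
For $j=0,1$ these are the derivatives of (2.4) with respect to $m_0$ and $\lambda$. Also $\bar S=-S$ and $\bar\eta\propto1/\eta$. The two low energy superpotentials therefore have the same dependence on $m_0$, $\lambda$ and $\eta$.

As an example, take $\lambda=0$ and $m_0$ invertible. Then $B=r$ and $M=R\,m_0^{-1}$, and the magnetic singlets are
$$\bar m(v)=f\big(v,r(v)\big)\,m_0^{-1}.$$
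For $k=k'=1$ the same formula is the Konishi relation between the meson and the gaugino condensate in massive SQCD.

### 5.3. Vacua without a condensate

For $f=0$ the curve splits. We then take as vacuum equations I and II on the component $w=r(v)$, with $t$ a monic polynomial of degree $N$. Here $\det m$ may vanish identically. Steps 1 and 2 above do not invert $m$, so (5.2) is a bijection on these solutions too.

They include the limits $\zeta\to0$ of the vacua of section 3, with $t\propto\det D$. Indeed, $\det D\,\wedge(1;M)=\wedge(D;MD)$ is polynomial. By (4.4) the minors of $(m;K)$ agree up to sign with those of the $F\times2F$ matrix $(\tilde K,m)$, and these are divisible by $\det D$.

## 6. A second dual

Let $\lambda=1$, write $m=v-\mu$, and take $F>N$. In this case there is also a dual with gauge group $U(F-N)$. It has one singlet matrix $Z$, and its quarks couple to the other adjoint:
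$$\hat W=-{\rm Tr}\big[V(Y)+U(Y')-YY'\big]+{\rm tr}\big[\tilde qYq-Z\,\tilde qq+V(Z)-\mu Z\big].\tag{6.1}$$
The singlet equation is $\tilde qq=p(Z)-\mu$. For $k=1$ one can integrate out $Y$ and $Z$, and the rank is the one found in the appendix of [1].

> *The theories (2.2) and (6.1) have isomorphic Higgs branches for $\zeta>0$ and $\zeta<0$ respectively. For $\zeta=0$ and $\eta\hat\eta=1$, their vacua with $f\neq0$ are in one to one correspondence. The map is $Z=r(\mu)+\tilde QQ$ and $\hat t=u/\eta$.*

### 6.1. Higgs branches

The electric F-terms are
$$X'Q=Q\mu,\qquad\tilde QX'=\mu\tilde Q,\qquad X=r(X')+Q\tilde Q,\qquad X'=p(X),$$
and for $\zeta>0$ the map $Q$ is onto. It follows that $[Z,\mu]=0$ and $XQ=QZ$. The subspace $\mathcal S=\ker Q$ of $\mathbb C^F$ has dimension $F-N$, is invariant under $\mu$, and obeys
$${\rm im}\,\big(p(Z)-\mu\big)\subset\mathcal S\subset\ker\big(Z-r(\mu)\big).\tag{6.2}$$

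The magnetic F-terms are the singlet equation and
$$\tilde qY=Z\tilde q,\qquad Yq=qZ,\qquad Y'=p(Y)-q\tilde q,\qquad Y=r(Y'),$$
and for $\zeta<0$ the map $\tilde q$ is injective. They imply $[Z,\mu]=0$ and $\tilde qY'=\mu\tilde q$. So $\mathcal S={\rm im}\,\tilde q$ has the same properties.

Conversely, such a pair $(Z,\mathcal S)$ determines a vacuum of each theory. The color spaces are $\mathbb C^F/\mathcal S$ and $\mathcal S$, and the adjoints are induced by $Z$ and $\mu$. The remaining quarks are fixed by $\tilde QQ=Z-r(\mu)$ and $\tilde qq=p(Z)-\mu$, which is possible by (6.2).

### 6.2. Quantum vacua

Put $x=v-\mu$ and $y=w-Z$. The vacuum equations of (6.1) are I–IV with $(v,r,t)$ and $(w,p,u)$ exchanged, $\epsilon=-1$, and mass matrix $y$.

In the electric theory $B=\tilde B=r(v)+M_0$. Then (4.2) gives $[M_0,\mu]=0$, and $KM=-E(v,B)\,x^{-1}$. By the remainder theorem, condition I is equivalent to
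$$[Z,\mu]=0,\qquad E(\mu,Z)=0 .\tag{6.3}$$
In the magnetic theory the same argument gives $[\tilde qq,Z]=0$ and $E(p(Z)-\tilde qq,Z)=0$. With the singlet equation this is again (6.3). Up to polynomials, the meson resolvents are $M=-y/x$ and $\hat M=x/y$.

Because of (6.3) we can write $E=xE_1+yE_2$, with the polynomials
$$E_1=\frac{E(v,w)-E(\mu,w)}x,\qquad E_2=\frac{E(\mu,w)}y .$$
From (4.3), $K\equiv-E_2$ modulo $x$ and $\hat K\equiv-E_1$ modulo $y$. Changing $M$ by a polynomial, or $K$ by a polynomial multiple of $m$, does not affect II or IV. Using $tu=\eta\det x$ and $\hat t\hat u=\hat\eta\det y$, condition II requires regularity of
$$\text{electric:}\quad u^{-1}\wedge(x;-y),\quad u\,\wedge(1;-E_2/x);\qquad\text{magnetic:}\quad\hat t^{\,-1}\wedge(y;x),\quad\hat t\,\wedge(1;-E_1/y).$$
On $\Sigma$ we have $E_1/y=-E_2/x$, so these agree when $\hat t=u/\eta$.

The two expressions in IV are
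$$E_w\frac{d\log u}{dv}-{\rm tr}\,\frac{E_2}x,\qquad E_v\frac{d\log\hat t}{dw}-{\rm tr}\,\frac{E_1}y .$$
They are opposite, because $E_v\,dv+E_w\,dw=0$.

Finally, $\hat t=\det x/t$ and $\hat u=\eta\hat\eta\det y/u$. For $\eta\hat\eta=1$, the electric asymptotics in III are equivalent to $\hat t\simeq v^{F-N}$ at $\infty_v$ and $\hat u\simeq w^{F-N}$ at $\infty_w$.

## 7. Comparison with the brane picture

### 7.1. Symmetries and bending

It was noted in [1] that, with the couplings $s_0,s_0'$ set aside, the gauge theory has three classical $U(1)$ symmetries while the branes show only two. The term ${\rm Tr}\,XX'$ breaks the extra one.

The bending of the fivebranes also comes out correctly. Identify $\log t$ with $(x^6+ix^{10})/R_{10}$. The end $\infty_w$ runs along the NS fivebranes, and $\infty_v$ runs along the NS′ fivebranes. For $m=v-\mu$, condition III gives
$$\infty_w:\ \ t\simeq\eta\,v^Fw^{-N}\propto v^{\,N_f-N_c/k},\qquad\qquad\infty_v:\ \ t\simeq v^N\propto w^{\,N_c/k'}.$$
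These are exactly the exponents obtained from M-theory in section 7.1 of [1].

### 7.2. The rank $kN_f-N_c$

The following argument is semiclassical. Take $m=v$, $N\le kF$, $p=s_0\prod_l(w-a_l)$ and $r=s_0'\prod_j(v-b_j)$. Let the roots be distinct, with $b_1=0$, and let the couplings be large. The roots of $\rho$ are then $v_{lj}=b_j+O(1/s_0')$, and the last term of (2.4) is
$$\sum_{l,j}\frac{v_{lj}}{\partial_v\rho(v_{lj})}\,{\rm tr}\,\bar m(v_{lj}).$$
The magnetic theory splits into $kk'$ copies of magnetic SQCD. The copy $(l,j)$ is deformed by the quark mass $v_{lj}$. In its classical vacuum, a nonzero mass breaks $F$ colors and makes the corresponding singlet massive.

The $k(k'-1)$ masses with $j\ne1$ stay finite as $s_0'\to\infty$, while the $k$ masses with $j=1$ go to zero. What remains is a gauge group of rank
$$kk'F-N-k(k'-1)F=kN_f-N_c ,$$
with $k$ light meson matrices. These are the gauge group and the mesons proposed in [1]. At finite $s_0'$ at least $k-1$ of the small masses are nonzero, and their effect is consistent with the rank $N_f-N_c$ of section 6.

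## 8. Comments

### 8.1. The status of the duality

The isomorphisms of Higgs branches in sections 3 and 6.1 require no dynamical assumption. The matching of quantum vacua is an exact statement about the solutions of the vacuum equations, for all values of the couplings. Its physical interpretation rests on the assumptions of section 4.2.

The theories have nonrenormalizable superpotentials, and the Dijkgraaf–Vafa prescription amounts to a choice of ultraviolet completion. This choice matters for factors of low rank [16]. Some solutions may have no semiclassical limit on one side of the duality.

### 8.2. Open questions

We have not shown that a $U(kN_f-N_c)$ theory by itself reproduces the quantum vacua. That group appears only as a Higgs phase of (2.4). The theory (2.4) also covers the range $kN_f<N_c<kk'N_f$, where the rank proposed in [1] is negative.

We have not addressed the strong form of duality, the equivalence of the full infrared theories. The extension to orthogonal and symplectic groups with $k'>1$ also remains open.

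## Appendix A. Derivation of the vacuum equations

It is enough to take $\epsilon=1$. Since $W_-[m]=-W_+[-m]$, the other case follows by $R\to-R$ and $m\to-m$. Let $\det m$ have simple roots $v_I$, with $k+1$ distinct points of $\Sigma$ above each.

**The planar solution.** Write $\tau(g)=-\frac1{32\pi^2}\langle{\rm Tr}\,W_\alpha W^\alpha g\rangle$. Let $S_\alpha$ be the periods of $R\,dv/2\pi i$ around the cuts, and let $\mathcal F$ be the planar free energy. We use two standard facts about the two-matrix model [15].

(a) The derivatives of the free energy are
$$\frac{\partial\mathcal F}{\partial S_\alpha}=U(v)+V(w)-vw-\tau\big(\log(v-X')\big)-\tau\big(\log(w-X)\big).\tag{A.1}$$
Here $(v,w)$ is any point of $\Sigma$, and the logarithms are continued from $\infty_v$ and $\infty_w$ along a path through the cut $\alpha$. The right side is stationary in $v$ and $w$ at points of $\Sigma$.

(b) Under $\delta U=\log(v-v_I)$, the variation $\delta w\,dv=-\delta v\,dw$ has one pole at finite $v$. It is simple, has residue $1$, and lies above $v_I$ on the physical sheet. Variations of the $S_\alpha$ produce poles only at infinity.

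**The functions $t$ and $u$.** Let $\delta$ be the variation $\delta S_\alpha=N_\alpha$, $\delta U=\log\det m$, where the $N_\alpha$ are the ranks of the unbroken factors. The Dijkgraaf–Vafa superpotential, including the quark loop, is [12,13]
$$W_{\rm eff}=\delta\mathcal F+S\log\eta .$$
Differentiating with respect to the couplings gives $\langle{\rm Tr}\,g\rangle=\delta\tau(g)$ for functions $g$ of one adjoint. Varying (A.1) therefore yields
$$\frac{\partial W_{\rm eff}}{\partial S_\alpha}=\log\frac{\eta\det m}{t\,u}.$$
In a vacuum this vanishes modulo $2\pi i$ for every open cut. The periods of $d\log t$ around the cuts are $2\pi iN_\alpha$. Hence $t$ and $u$ are single valued on the normalization of $\Sigma$, and III holds.

Near $\infty_w$ we have $v=p(w)-\tau\big((w-X)^{-1}\big)$, so $d\log u=-\delta v\,dw$. By (b), $u$ has a simple zero at one point $P_I$ above each $v_I$, and no other zeros or poles at finite $v$. By III, $t$ has simple zeros at the other $k$ points above $v_I$. The resolvent $M$ obeys (4.2) and is regular at the $P_I$. Higgs vacua are obtained by moving the $P_I$ through the cuts [13].

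**Condition I.** Let $e$ span the kernel of $m(v_I)$. Since $mB=\tilde Bm$, we have $B(v_I)e=\beta e$ for some $\beta$. The residue of $m^{-1}$ has rank one and image spanned by $e$. So $M=(B-w)m^{-1}$ is regular at a point above $v_I$ if $w=\beta$ there, and has a simple pole of rank one otherwise. On $\Sigma$, $KM=-E(v,B)m^{-1}$, which is polynomial exactly when $E(v_I,\beta)=0$ for every $I$. Thus I says that $P_I=(v_I,\beta)$ is a point of $\Sigma$.

**Condition II.** At $P_I$ we have $Ke=-E_w\,e\ne0$. Hence $(m;K)$ has rank $F$ and $M$ is regular, and II says that $t$ is finite and nonzero. At the other points above $v_I$ we have $Ke=me=0$. All minors of $(m;K)$ then vanish, $\det m$ doing so to first order, while the minors of $M$ have at most simple poles. There II says that $t$ has a simple zero. Away from the roots it says that $t$ is finite and nonzero. This is the divisor found above.

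**Condition IV.** Near $v_I$, $m^{-1}\partial_vm$ has a simple pole whose residue is a projector onto $e$. So the trace in IV behaves as $-E_w/(v-v_I)$ at $P_I$, and is regular at the other points above $v_I$. This cancels the pole of $E_w\,d\log u/dv$. Elsewhere $d\log u$ is holomorphic on the normalization, and such a differential is locally $h\,dv/E_w$ with $h$ in the local ring of $\Sigma$. The expression in IV thus lies in the local ring at every point of the affine curve, and is a polynomial.
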